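\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mr}{\mathcal{M}_{r,f}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
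\newcommand{\crochet}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{The domains of attraction\\ of branching-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bertoin and Yang gave sufficient conditions, including a first moment bound, for a magnified branching random walk on the half-line to converge to a branching-stable process. We give necessary and sufficient conditions. For an arbitrary branching random walk on the line that does branch, a non-trivial scaling limit exists if and only if each particle has exactly one child at its own location and none on its left, the other children satisfy a condition of regular variation at $0$, and an explicit series diverges. The convergence then holds for processes, and the limits include new branching-stable processes with infinite intensity. We also find the exact condition for convergence in exponentially weighted spaces together with fractional moments.
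\end{abstract}

\section{Introduction}

The stable limit theorem for sums of i.i.d.\ nonnegative variables $Y_1,Y_2,\ldots$ is an equivalence. There exist scale factors $a_n$ such that $(Y_1+\cdots+Y_n)/a_n$ has a non-degenerate limit in law if and only if the tail of $Y_1$ is regularly varying at infinity with an index in $(-1,0)$, and the limit is then stable; see Section XIII.6 in \cite{Feller}. One thus knows all the possible limits and the whole domain of attraction of each. Our aim is to obtain an equally complete statement for branching random walks.

Most weak limit theorems for the extreme particles of a branching random walk involve either a shift, when displacements have light tails \cite{Aid,Mad}, or a contraction of space, when they have heavy tails \cite{Durr,BHR}. A different regime was brought to light by Bertoin, Cortines and Mallein \cite{BCM}. They classified the branching-stable point measures, that is the reproduction laws for which every generation is a dilation of the first, assuming that the intensity measure has a finite Laplace transform. Bertoin and Yang \cite{BY} then showed that these arise as limits of magnified branching random walks. To our knowledge, theirs is the most general result on these domains of attraction. We need some notation to recall it.

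Following \cite{BCM}, let $\calP$ be the space of counting measures on $\R$ that are finite on every half-line $(-\infty,b]$. We identify $\x\in\calP$ with the ranked sequence $x_1\le x_2\le\ldots$ of its atoms, completed by terms equal to $\infty$ if necessary, and we use the topology of termwise convergence. On the subspace $\calM$ of measures carried by $\R_+$, this is the vague topology. The zero measure is denoted by $\varnothing$. We write $u\x$ and $y+\x$ for the measures with atoms $ux_j$ and $y+x_j$, $\x\sqcup\y$ for superposition, and $\crochet{\x,f}=\sum_j f(x_j)$.

Let $(\Z(n))_{n\ge0}$ be a branching random walk with values in $\calP$, started from $\delta_0$. We always assume that it does branch, in the sense that
\[
\P(\Z(1)(\R)\ge2)>0,
\]
since otherwise we are dealing with an ordinary random walk, possibly killed. Consider the following three conditions. First, almost surely,
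\begin{equation}\label{H0}
\Z(1)=\delta_0\sqcup\Z^*(1),\quad\text{where $\Z^*(1)$ has atoms } 0<X_1\le X_2\le\ldots\le\infty .
\end{equation}
Second, with the notation $F_j(t)=\P(X_j\le t)$,
\begin{equation}\label{H1}
F_1\text{ is positive on $(0,\infty)$ and regularly varying at $0+$ with index }\alpha\ge0 .
\end{equation}
Third,
\begin{equation}\label{H2}
\text{the law of $t^{-1}\Z^*(1)$ given $X_1\le t$ converges weakly on $\calM$ as $t\to0+$.}
\end{equation}
Theorem 3.2 in \cite{BY} assumes these conditions with $\alpha>0$, takes $(a_n)$ such that $nF_1(a_n)\to1$, and further requires that
\begin{equation}\label{BY}
\sup_{n\ge1}n\psi(1/a_n)<\infty,\qquad\text{where }\psi(\theta)=\log\E\big(\crochet{\Z(1),\e^{-\theta\bullet}}\big).
\end{equation}
It states that $(a_n^{-1}\Z(\lfloor nt\rfloor))_{t\ge0}$ then converges in law to a branching-stable process, in spaces of measures weighted by $\e^{-r\bullet}$.

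Let us now describe our main result, Theorem \ref{T1}. Under \eqref{H0}--\eqref{H2}, the limits
\[
p_j=\lim_{t\to0+}F_j(t)/F_1(t),\qquad j\ge1,
\]
exist, and we introduce the condition
\begin{equation}\label{H3}
\sum_{k\ge1}\frac{1}{k\,(p_1+\cdots+p_k)^{1/(1+\alpha)}}=\infty .
\end{equation}
Let $(a_n)$ be any sequence of positive numbers. We prove that \emph{$a_n^{-1}\Z(n)$ converges in law on $\calP$ to a limit other than $\varnothing$ and $\delta_0$ if and only if \eqref{H0}, \eqref{H1}, \eqref{H2} and \eqref{H3} hold and $nF_1(a_n)$ has a positive and finite limit.} In that case the whole rescaled process converges. Its limit is branching-stable when $\alpha>0$, and is a Galton--Watson process in continuous time sitting at the origin when $\alpha=0$.

So the first three conditions are forced by the convergence of a single marginal, and magnification is the only possible scaling. On the other hand, \eqref{BY} is far from necessary. It implies $\sum p_j<\infty$ (Lemma 3.1 in \cite{BY}), which is also the integrability condition of \cite{BCM}, whereas \eqref{H3} allows $p_1+\cdots+p_k$ to grow like $(\log k)^{1+\alpha}$. As a by-product, we classify branching-stable point measures with no moment assumption. The convergence also fails to imply \eqref{BY} for the limits already known: Remark \ref{R1} gives a walk with $\psi\equiv\infty$ that is attracted to the simplest of them.

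The weighted topologies of \cite{BY} are finer than that of $\calP$, and they are the subject of Theorem \ref{T2}. For real $k>0$, set
\[
\psi_k(\theta)=\log\Big(1+\E\big(k\wedge\crochet{\Z^*(1),\e^{-\theta\bullet}}\big)\Big)\le\psi(\theta).
\]
We show that convergence in all the weighted spaces, together with that of the moments of order less than $1$ of the weighted mass, is equivalent to
\begin{equation}\label{H4}
\lim_{n,k\to\infty}\frac{n\,\psi_k(1/a_n)}{\log k}=0,
\end{equation}
where $n$ and $k$ tend to infinity independently of each other. Since \eqref{BY} implies \eqref{H4}, this contains the theorem of Bertoin and Yang. If no moment at all is requested, we know exactly when the limit lives in the weighted spaces, and we show that mere boundedness of the ratio in \eqref{H4} is not enough. We do not have an exact criterion in terms of $\Z(1)$ for that variant.

As in \cite{BY}, we approximate the processes by chains with bounded jump rates. There, distant children are removed and the error is controlled by first moments. Here we keep a fixed number of left-most particles, as in the selection models of Brunet and Derrida \cite{BD}, and no error estimate is needed. The necessity part rests on the fact that the L\'evy measure can be recovered from the population at time $1$; for general branching L\'evy processes this question was raised in \cite{BM}. Finally, \eqref{H3} is a non-explosion test. For $\alpha=0$ it is the classical one for Markov branching processes \cite[Section V.9]{Harris}. Tests of the same form go back to Sevast'yanov \cite{Sev} and Vatutin \cite{Vat} for Bellman--Harris processes, and to Gripenberg \cite{Grip} for nonlinear Volterra equations; see also \cite{ADGO,AKMS} for more recent work on explosion. In our setting the children of one litter are scattered in an arbitrary way, so we give a direct proof, in which we borrow from these works the study of a Volterra equation for the Laplace transform and the construction of a fast-growing subtree.

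Section 2 deals with the limit processes: weak convergence, identification of the L\'evy measure, and explosion. The two theorems are stated and proved in Section 3. An appendix lists the spaces that we use.

\section{Preliminaries}

\subsection{Weak convergence to static branching processes}

Since explosion cannot be excluded in advance, we compactify $\calM$. Let $\Mbar$ be the set of all non-decreasing sequences in $[0,\infty]$, with the distance
\[
d(\x,\y)=\sum_{j\ge1}2^{-j}|\e^{-x_j}-\e^{-y_j}|.
\]
This space is compact, and $\calM$ is the subspace of sequences that tend to $\infty$. A countable family of points of $\R_+$ defines an element of $\Mbar$, whose $j$-th term is the infimum of the numbers $b$ such that $[0,b]$ contains at least $j$ of the points. This element belongs to $\calM$ exactly when the family is locally finite. We write $\calD(E)$ for the space of rcll paths with values in a metric space $E$, with the $J_1$ topology.

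The space $\Mbar\setminus\{\varnothing\}$ is locally compact, and is exhausted by the compact sets $K_b=\{\x:x_1\le b\}$. We call \emph{birth measure} any Radon measure $\Lambda$ on this space, and we then set $q(b)=\Lambda(K_b)<\infty$. Vague convergence of birth measures always refers to this space.

To a birth measure we associate a population of motionless and immortal individuals, descending from an ancestor born at time $0$ at the origin. Each individual has its own independent Poisson measure with intensity $\dd t\otimes\Lambda(\dd\x)$. An atom $(t,\x)$ of this measure is a \emph{litter}: at age $t$, the individual begets one child at distance $x_j$ to its right for each $j$ with $x_j<\infty$. Let $\S^\Lambda(t)\in\Mbar$ be defined by the locations of the individuals born up to time $t$. This is the construction of \cite{BCM}, without the self-similarity and integrability assumed there. The L\'evy measure in the sense of \cite{BM,BY} is the image of $\Lambda$ by $\x\mapsto\delta_0\sqcup\x$.

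\begin{lemma}\label{Lconv}
The process $\S^\Lambda$ has paths in $\calD(\Mbar)$ and no fixed discontinuity. For each $n$, let $\bxi_n$ be a random element of $\calM$, and let $\Z^n$ be a branching random walk with first generation $\delta_0\sqcup\bxi_n$. If $n\P(\bxi_n\in\cdot)$ converges vaguely to $\Lambda$, then $(\Z^n(\lfloor nt\rfloor))_{t\ge0}$ converges in law to $\S^\Lambda$ on $\calD(\Mbar)$. The same holds along subsequences.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and $b>0$ with $\Lambda(x_1=b)=0$, and set $\pi(\x)=(x_1\wedge b,\ldots,x_\ell\wedge b)$. For a ranked vector $\z\in[0,b]^\ell$ and $i\le\ell$, let $\Theta_i(\z,\x)$ be the ranked list of the $\ell$ smallest numbers among
\[
z_1,\ldots,z_\ell,\ z_i+x_1,\ldots,z_i+x_\ell .
\]
The map $\Theta_i$ is continuous, and $\Theta_i(\z,\x)=\z$ if $z_i=b$ or $\x\notin K_b$.

Let us retain at each time only the $\ell$ left-most individuals in $[0,b)$, or all of them if there are fewer. The others are discarded, together with the descent of their future litters. Individuals neither move nor die and no child is born to the left of its parent. Hence every individual lost in this way lies at or beyond the last coordinate of the current value of $\pi$ for the retained population, and the selection has no effect on $\pi(\S^\Lambda)$. The latter is therefore a Markov chain with the following description. Let $(\tau_k,i_k,\x^k)_{k\ge1}$ be the successive atoms of a Poisson measure on $(0,\infty)\times\{1,\ldots,\ell\}\times K_b$, with intensity the product of Lebesgue measure, counting measure and $\Lambda$. At time $\tau_k$, the chain moves from $\z$ to $\Theta_{i_k}(\z,\x^k)$.

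The same selection applies to $\Z^n$, where we view the child at distance $0$ as the parent itself. Attach an independent copy of $\bxi_n$ to each pair formed by a generation and a rank $i\le\ell$, and use it as the litter of the particle with that rank. Call the pair active if this copy belongs to $K_b$. The vector $\pi(\Z^n)$ can change only at generations with an active pair, and it does so through the map $\Theta_i$ when this pair is unique. The probability that one of the first $nt$ generations has two active pairs is $O(1/n)$.

As $K_b$ is a compact continuity set for $\Lambda$, the finite measures $n\P(\bxi_n\in\cdot\cap K_b)$ converge weakly to $\Lambda(\cdot\cap K_b)$. By Poisson approximation, the successive active triples (generation divided by $n$, rank, litter) converge in law to $(\tau_k,i_k,\x^k)_{k\ge1}$. If $q(b)=0$, this means that there is no active pair in the first $nt$ generations with probability tending to $1$. We may assume that the convergence is almost sure. The jump times then converge, and so do the successive values since the $\Theta_i$ are continuous. Thus $\pi(\Z^n(\lfloor n\,\cdot\rfloor))$ converges in law to $\pi(\S^\Lambda)$ in the $J_1$ sense.

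Finally, the sequence obtained by completing $\pi(\x)$ with terms equal to $\infty$ is within distance $2^{-\ell}+\e^{-b}$ of $\x$, for every $\x\in\Mbar$. All the assertions follow by letting $\ell$ and $b$ tend to infinity.
\end{proof}

We next show that one marginal determines the birth measure.

\begin{lemma}\label{Luniq}
Suppose that $\S^\Lambda(1)\in\calM$ a.s. Then $\Lambda$ is carried by $\calM$, and no other birth measure yields the same law for the population at time $1$.
\end{lemma}

\begin{proof}
The first claim is seen by considering the litters of the ancestor. For the second, note that
\[
\P\big(\S^\Lambda(1)([0,b])=1\big)=\e^{-q(b)},\qquad b\ge0,
\]
so the function $q$ is determined. For $k\ge1$, restrict $\Lambda$ to $\{\x([0,b])=k\}$, and let $\Lambda_{k,b}$ be the image of this measure by the map which erases the atoms outside $[0,b]$.

As long as it is finite, the population in $[0,b]$ is a Markov jump chain. It leaves a state $\z$ at rate $Q(\z)=\sum_{z_i\le b}q(b-z_i)$. A jump that adds $j$ atoms leads to $\z\sqcup(z_i+\x)$ for some $i$, at rate $\Lambda_{j,b-z_i}(\dd\x)$. Consider the event that at time $1$ there are exactly $k$ individuals in $[0,b]$ besides the ancestor. On this event, the law of their locations is
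\[
\left(\int_0^1\e^{-sq(b)-(1-s)Q(\delta_0\sqcup\x)}\,\dd s\right)\Lambda_{k,b}(\dd\x)+R_{k,b}(\dd\x).
\]
The first term comes from paths with a single jump, and $R_{k,b}$ from paths with two jumps or more. Each jump of such a path adds fewer than $k$ atoms, so $R_{k,b}$ depends only on $q$ and on the measures $\Lambda_{j,b'}$ with $j<k$ and $b'\le b$. The factor in parentheses is positive and depends only on $q$. By induction on $k$, simultaneously for all $b$, the law of $\S^\Lambda(1)$ determines every $\Lambda_{k,b}$. These in turn determine $\Lambda$, because it is carried by $\calM$.
\end{proof}

\subsection{Branching-stable processes and their explosion}\label{S:expl}

We say that a birth measure $\Lambda$ is \emph{self-similar with index} $\alpha\ge0$ if it is non-zero, carried by $\calM$, and satisfies $\Lambda(uA)=u^\alpha\Lambda(A)$ for all $u>0$ and all Borel sets $A$. We fix such a measure in this subsection, and write $\S=\S^\Lambda$. For $b>0$ and $j\ge1$ we have
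\begin{equation}\label{pj}
\Lambda(x_j\le b)=c\,p_j\,b^\alpha,\qquad\text{where } c=q(1)>0\text{ and }p_j=\Lambda(x_j\le1)/c .
\end{equation}
Lemma \ref{Lrv} will show that this notation agrees with the Introduction.

If $\S$ stays in $\calM$, we call it a \emph{branching-stable process} with index $\alpha$. The processes with scaling exponent $-\alpha<0$ in \cite{BCM} are those with $\alpha>0$ and $\sum p_j<\infty$. It is convenient to allow $\alpha=0$ as well. Then \eqref{pj} shows that all children are born at the location of their parent, so $\S$ is a Galton--Watson process in continuous time located at the origin.

Set $\beta=1+\alpha$ and, for $k>0$,
\[
m(k)=c^{-1}\int\big(k\wedge\x([0,1])\big)\Lambda(\dd\x),\qquad G(k)=\int_1^k\frac{\dd v}{v\,m(v)^{1/\beta}} .
\]
The function $m$ is positive, continuous and non-decreasing, and $m(k)=p_1+\cdots+p_k$ for integer $k$. Hence \eqref{H3} is equivalent to $G(\infty)=\infty$. Since $m(1)=1$, we also have $G(k)\le\log k$ for $k\ge1$.

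Let $N(t,x)$ be the number of individuals born in $[0,x]$ up to time $t$. The next lemma says that $G(N(t,x))$ is of order $(tx^\alpha)^{1/\beta}$.

\begin{lemma}\label{Lgrowth}
Let $t,x>0$ and $z=(ctx^\alpha)^{1/\beta}$.
\begin{enumerate}
\item[(i)] For every $k\in[1,\infty)$, we have $\P(N(t,x)\ge k)\le2\exp(8\beta z-G(k))$.
\item[(ii)] If $k\in[1,\infty]$ and $G(k)\le z/24$, then $\P(N(t,x)<k)\le2^{\beta+3}z^{-\beta}$.
\item[(iii)] If $G(\infty)<\infty$, then $\P(N(t,x)=\infty)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a linear change of time we may take $c=1$. The law of the family of birth times and locations is invariant under the maps $(t,x)\mapsto(u^{-\alpha}t,ux)$, so we may also take $t=x=z$. Put
\[
\Phi(s)=s\,m(1/s)=\int\big(1\wedge s\,\x([0,1])\big)\Lambda(\dd\x),\qquad\Phi(0)=0 .
\]
This function is non-decreasing and bounded by $1$.

(i) Let $\widetilde N(y)$ count the individuals for which the sum of the birth time and the location is at most $y$, so that $N(z,z)\le\widetilde N(2z)$. Define
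\[
u(y)=-\log\E\big(\exp(-\widetilde N(y)/k)\big).
\]
This function is non-decreasing, vanishes for $y<0$, and is finite because $\P(\widetilde N(y)\le1)>0$. Decomposing according to the children of the ancestor and using the exponential formula for Poisson measures, we get for $y\ge0$
\[
u(y)=\frac1k+\int_0^\infty\dd t\int\Lambda(\dd\x)\Big(1-\exp\Big(-\sum_ju(y-t-x_j)\Big)\Big).
\]
By locating $t+x_j$ between two consecutive powers of $2$, we see that
\[
\sum_ju(y-t-x_j)\le\sum_{l\in\mathbb Z}\ind{t\le2^l}\,u(y-2^{l-1})\,\x([0,2^l]).
\]
We now use the bound $1-\e^{-a}\le1\wedge a$, the subadditivity of $a\mapsto1\wedge a$, and self-similarity. With $g=\Phi\circ u$, this gives
\[
u(y)\le\frac1k+\sum_{l\in\mathbb Z}2^{l\beta}g(y-2^{l-1})\le\frac1k+4^\beta I(y),\qquad I(y)=\int_0^y\beta w^{\beta-1}g(y-w)\,\dd w .
\]
The second inequality holds because $g$ is non-decreasing and vanishes on $(-\infty,0)$, and the integral of $\beta w^{\beta-1}$ over $[2^{l-2},2^{l-1}]$ is at least $4^{-\beta}2^{l\beta}$.

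In terms of the Stieltjes measure of $g$, we have $I(y)=\int_{[0,y]}(y-v)^\beta\,\dd g(v)$. So $I$ is locally Lipschitz, and by H\"older's inequality, for almost every $y$,
\[
I'(y)=\beta\int_{[0,y]}(y-v)^{\beta-1}\dd g(v)\le\beta\,I(y)^{1-1/\beta}g(y)^{1/\beta}.
\]
Set $U=1/k+4^\beta I$. Since $g\le\Phi(U)$, we obtain
\[
U'\le4\beta\,U^{1-1/\beta}\Phi(U)^{1/\beta}=4\beta\,U\,m(1/U)^{1/\beta}\quad\text{a.e.}
\]
This means that the derivative of $G(1/U)$ is at least $-4\beta$. As $U(0)=1/k$, it follows that $G(1/U(2z))\ge G(k)-8\beta z$. We may assume that the right-hand side is positive, as otherwise (i) is trivial. Then $1/U(2z)>1$, and the bound $G\le\log$ yields $U(2z)\le\exp(8\beta z-G(k))$. We conclude with
\[
(1-\e^{-1})\,\P(\widetilde N(2z)\ge k)\le1-\e^{-u(2z)}\le U(2z).
\]

(ii) For $i\ge1$, set $\varepsilon_i=(8/m(2^i))^{1/\beta}$. By monotonicity of $m$,
\begin{equation}\label{eps}
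\varepsilon_i\le\frac{8}{\log2}\big(G(2^i)-G(2^{i-1})\big)\le12\big(G(2^i)-G(2^{i-1})\big).
\end{equation}
Let $\kappa\ge1$ be an integer, and suppose that $\kappa4^{i-1}$ individuals of the same generation have been selected. Step $i$ consists in counting their children born at age at most $\varepsilon_i$ and at distance at most $\varepsilon_i$, with a cap of $2^i$ children per litter. The count is a compound Poisson variable with mean
\[
\kappa4^{i-1}\varepsilon_i^\beta\,m(2^i)=2\kappa4^i,
\]
and its variance is at most $2^i$ times its mean. By Chebyshev's inequality, it is at least $\kappa4^i$ except with probability at most $2^{1-i}/\kappa$. In that case the step succeeds, and we select $\kappa4^i$ of these children for the next one. Starting from $\kappa$ individuals, all the steps thus succeed with probability at least $1-2/\kappa$.

The number of litters of the ancestor in $(0,z/2]\times K_{z/2}$ is a Poisson variable with mean $\mu=(z/2)^\beta$. Except with probability at most $4/\mu$, we can therefore start from $\kappa=\lceil\mu/2\rceil$ children born in $[0,z/2]$ up to time $z/2$. The total probability of failure is at most $8/\mu=2^{\beta+3}z^{-\beta}$. Suppose that there is no failure, and let $J\ge0$ be an integer with $2^J\le k$. By \eqref{eps}, we have $\varepsilon_1+\cdots+\varepsilon_J\le12G(k)\le z/2$. Counting the ancestor, we get $N(z,z)\ge1+4^J\ge2^{J+1}$. This holds for every such $J$, so $N(z,z)\ge k$.

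(iii) By \eqref{eps}, there is an $i_0$ with $\sum_{i>i_0}\varepsilon_i\le z/2$. With positive probability, the ancestor has at least $4^{i_0+1}$ children in $[0,z/2]$ by time $z/2$. From them we run the steps $i>i_0$ with $\kappa=4$. They all succeed with probability at least $1/2$, and then $N(z,z)=\infty$.
\end{proof}

For $r>0$, let $\Mr$ be the space of $\x\in\calM$ with $\crochet{\x,\e^{-r\bullet}}<\infty$. As in \cite{BY}, the distance between two of its elements is the L\'evy--Prokhorov distance between the corresponding finite measures $\e^{-rx}\x(\dd x)$.

\begin{corollary}\label{Cexpl}
\begin{enumerate}
\item[(i)] If \eqref{H3} holds, then $\S$ has paths in $\calD(\calM)$ a.s. If it fails, then $\P(\S(t)\notin\calM)>0$ for every $t>0$, and this probability is $1$ when $\alpha>0$.
\item[(ii)] Let $\alpha>0$. We have $\S(t)\in\Mr$ a.s.\ for all $t,r>0$ if and only if
\[
\lim_{k\to\infty}G(k)/(\log k)^{\alpha/\beta}=\infty .
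\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $G(\infty)=\infty$, letting $k\to\infty$ in Lemma \ref{Lgrowth}(i) shows that $N(t,x)<\infty$ a.s. By monotonicity this holds for all $t$ and $x$ simultaneously, so $\S$ and its left limits stay in $\calM$. If $G(\infty)<\infty$, we apply Lemma \ref{Lgrowth}(iii), and for $\alpha>0$, Lemma \ref{Lgrowth}(ii) with $k=\infty$ and $x\to\infty$.

(ii) If the limit is infinite, Lemma \ref{Lgrowth}(i) gives $\P(N(t,j)\ge\e^{rj/2})\le2\exp(-j^{\alpha/\beta})$ for all large integers $j$, and the Borel--Cantelli lemma shows that $\S(t)\in\Mr$. Otherwise, there are $A>0$ and numbers $y_i\to\infty$ with $G(\e^{y_i})\le Ay_i^{\alpha/\beta}$. For $t=(24A)^\beta/c$, Lemma \ref{Lgrowth}(ii) gives $\P(N(t,y_i)\ge\e^{y_i})\to1$. Hence $\S(t)\notin\calM_{1/2,f}$ a.s.
\end{proof}

\section{A complete branching-stable limit theorem}

We return to the branching random walk $\Z$ of the Introduction, and let $(a_n)$ be a sequence of positive numbers. When \eqref{H0} holds, we define the birth measures
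\[
\Lambda_n=n\,\P(a_n^{-1}\Z^*(1)\in\cdot)\quad\text{on }\Mbar\setminus\{\varnothing\}.
\]
We first relate their convergence to our conditions. The argument is a multivariate form of a classical one; see Section VIII.8 in \cite{Feller}.

\begin{lemma}\label{Lrv}
Assume \eqref{H0}. The following are equivalent:
\begin{enumerate}
\item[(a)] $a_n\to0$, and $\Lambda_n$ converges vaguely to a non-zero measure $\Lambda$ carried by $\calM$;
\item[(b)] \eqref{H1} and \eqref{H2} hold, and $nF_1(a_n)$ converges to some $c\in(0,\infty)$.
\end{enumerate}
In that case, $\Lambda$ is self-similar with index $\alpha$, its restriction to $K_1$ is $c$ times the limit law in \eqref{H2}, and $F_j(t)/F_1(t)\to\Lambda(x_j\le1)/c$ as $t\to0+$.
\end{lemma}

\begin{proof}
Assume (b), and let $\mathbf L$ have the limit law in \eqref{H2}. We have $a_n\to0$ because $F_1(a_n)\to0$. If $f$ is continuous with support in $K_b$, then
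\[
\Lambda_n(f)=nF_1(ba_n)\,\E\big(f(a_n^{-1}\Z^*(1))\mid X_1\le ba_n\big)\longrightarrow c\,b^\alpha\,\E(f(b\mathbf L)).
\]
So $\Lambda_n$ has a vague limit $\Lambda$, which agrees with $cb^\alpha\P(b\mathbf L\in\cdot)$ on the open set $\{x_1<b\}$ and is thus carried by $\calM$. As $K_1$ is compact, $\Lambda(K_1)\ge c>0$. This proves (a).

Now assume (a). For small $t>0$, set
\[
n(t)=\max\{n:a_n>t\},\qquad\Lambda^t=n(t)\,\P(t^{-1}\Z^*(1)\in\cdot).
\]
Then $n(t)\to\infty$ as $t\to0+$, and $a_{n(t)+1}\le t<a_{n(t)}$. If $f\ge0$ is continuous, compactly supported and non-increasing in each coordinate, it follows that
\[
\frac{n(t)}{n(t)+1}\,\Lambda_{n(t)+1}(f)\le\Lambda^t(f)\le\Lambda_{n(t)}(f),
\]
so $\Lambda^t(f)\to\Lambda(f)$. The class of these functions is stable under products, generates the Borel sigma-field, and contains a function equal to $1$ on any given $K_b$. Therefore $\Lambda^t$ converges vaguely to $\Lambda$.

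For $u>0$ we have the identity $\Lambda^t(u\,\cdot)=(n(t)/n(ut))\,\Lambda^{ut}(\cdot)$. Since $\Lambda\ne0$, the ratio $n(t)/n(ut)$ must converge to some $\chi(u)\in(0,\infty)$, and $\Lambda(u\,\cdot)=\chi(u)\Lambda(\cdot)$. The function $\chi$ is multiplicative, and it is non-decreasing because $q(ub)=\chi(u)q(b)$. Hence $\chi(u)=u^\alpha$ for some $\alpha\ge0$, and $\Lambda$ is self-similar.

By \eqref{pj}, the compact sets $\{x_j\le b\}$ with $b>0$ are continuity sets for $\Lambda$. Thus, with $c=q(1)$,
\begin{equation}\label{nF}
\lim_{t\to0+}n(t)F_j(bt)=c\,p_j\,b^\alpha .
\end{equation}
For the same reason, the restriction of $\Lambda^t$ to $K_1$ converges weakly to that of $\Lambda$, and $nF_1(a_n)=\Lambda_n(K_1)\to c$. This gives (b) and the remaining assertions.
\end{proof}

We can now state the two theorems.

\begin{theorem}\label{T1}
Let $\Z$ be a branching random walk with values in $\calP$ such that $\P(\Z(1)(\R)\ge2)>0$, and let $(a_n)$ be any sequence of positive numbers. The following are equivalent:
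\begin{enumerate}
\item[(i)] $a_n^{-1}\Z(n)$ converges in law on $\calP$ to a point process $\W$ which is neither a.s.\ equal to $\varnothing$ nor a.s.\ equal to $\delta_0$;
\item[(ii)] \eqref{H0}, \eqref{H1}, \eqref{H2} and \eqref{H3} hold, and $nF_1(a_n)$ converges to some $c\in(0,\infty)$;
\item[(iii)] $(a_n^{-1}\Z(\lfloor nt\rfloor))_{t\ge0}$ converges in law on $\calD(\calP)$ to a branching-stable process with some index $\alpha\ge0$.
\end{enumerate}
In that case, the limit process is $\S^\Lambda$, with $\Lambda$ as in Lemma \ref{Lrv}, and $\W$ has the law of $\S^\Lambda(1)$.
\end{theorem}

For the second statement, we write
\[
Y_n(t,r)=\crochet{a_n^{-1}\Z(\lfloor nt\rfloor),\e^{-r\bullet}} .
\]

\begin{theorem}\label{T2}
Assume \eqref{H0}, \eqref{H1}, \eqref{H2} and $nF_1(a_n)\to c\in(0,\infty)$. Let $\S=\S^\Lambda$, with $\Lambda$ as in Lemma \ref{Lrv}. The following are equivalent:
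\begin{enumerate}
\item[(i)] \eqref{H4} holds;
\item[(ii)] there exists $\gamma>0$ such that $\limsup_n\E(Y_n(T,1)^\gamma)<\infty$ for every $T>0$;
\item[(iii)] \eqref{H3} holds, and for all $r,T>0$, the process $(a_n^{-1}\Z(\lfloor nt\rfloor))_{0\le t\le T}$ takes its values in $\Mr$ for large $n$ and converges in law to $(\S(t))_{0\le t\le T}$ on $\calD([0,T],\Mr)$, with
\[
\lim_{n\to\infty}\E\big(Y_n(T,r)^\gamma\big)=\E\big(\crochet{\S(T),\e^{-r\bullet}}^\gamma\big)<\infty\qquad\text{for all }\gamma\in(0,1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
Here are two examples, in which $V$ is uniform on $(0,1)$.

(a) Let $\Z^*(1)$ consist of $\nu$ independent copies of $V$, where $\nu$ is independent of them and $\P(\nu\ge k)=1/k$ for $k\ge1$. Then $\psi\equiv\infty$. One computes $F_1(t)=t\log(1/t)/(1-t)$ and $F_2(t)=F_1(t)-tF_1'(t)\sim t$. So $\alpha=1$, $p_2=0$, and \eqref{H2} holds with limit $\delta_V$. We may take $a_n=1/(n\log n)$. By Jensen's inequality given $\nu$, for $k,\theta\ge1$,
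\[
\psi_k(\theta)\le\E(k\wedge(\nu/\theta))\le(1+\log(k\theta))/\theta,
\]
and \eqref{H4} follows. Both theorems apply, and in the limit each individual has single children, born at the atoms of a unit-rate Poisson measure in age and distance.

(b) Let $\alpha>0$ and $X_j=(V/p_j)^{1/\alpha}$, where $1=p_1\ge p_2\ge\ldots$ is any positive sequence tending to $0$. Then $F_j(t)=p_jt^\alpha$ for $t\le1$, and the conditional law in \eqref{H2} does not depend on $t\le1$. Take $a_n=n^{-1/\alpha}$, and suppose that $p_1+\cdots+p_k$ is of order $(\log k)^\sigma$ with $\sigma>0$. By Theorem \ref{T1}, there is a scaling limit if and only if $\sigma\le1+\alpha$. By Corollary \ref{Cexpl}(ii), it lives in all the weighted spaces if and only if $\sigma<1$. Since $\Lambda_n\le\Lambda$ here,
\[
n\psi_k(1/a_n)\le\int\big(k\wedge\crochet{\x,\e^{-\bullet}}\big)\Lambda(\dd\x)\le\sum_{l\ge1}l^\alpha\e^{1-l}m(k\e^{l-1})=O((\log k)^\sigma).
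\]
So \eqref{H4} holds for $\sigma<1$. For $\sigma=1$ the ratio in \eqref{H4} is bounded, and yet weighted convergence fails, even without moments. The random arithmetic progression $\Z(1)=\sum_{j\ge0}\delta_{jV}$ is an instance of this borderline case.
\end{remark}

The last ingredient for Theorem \ref{T1} is that a scaling limit can only be a magnification of a walk of the form \eqref{H0}.

\begin{lemma}\label{Lred}
Under assertion (i) of Theorem \ref{T1}, we have $a_n\to0$ and \eqref{H0} holds.
\end{lemma}

\begin{proof}
Let $M_n$ be the left-most atom of $\Z(n)$, with $M_n=\infty$ if there is none, and let $\calF_n$ be generated by the genealogy and the locations up to generation $n$. The convergence on $\calP$ has three consequences. There are $b,\eta>0$ and $n_0$ such that
\begin{equation}\label{low}
\P(M_n\le ba_n)\ge\eta\qquad\text{for }n\ge n_0;
\end{equation}
the negative parts of $M_n/a_n$ are tight; and for every $y>0$,
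\begin{equation}\label{tight}
\text{the variables }\Z(n)((-\infty,ya_n])\text{ are tight.}
\end{equation}
We shall use twice that a Galton--Watson process whose offspring number, possibly infinite, is not a.s.\ equal to $1$ tends to infinity a.s.\ on survival.

\emph{The sequence $(a_n)$ is bounded.} Otherwise $a_n=\max_{k\le n}a_k$ for infinitely many $n$, and $a_n\to\infty$ along these indices. By \eqref{low}, the total population tends to infinity with probability at least $\eta$. So for each $\ell$ there are $k$ and $D$ with $\P(\Z(k)((-\infty,D])\ge\ell)\ge\eta/2$. Let $n$ be a large index as above. By \eqref{low}, each of these $\ell$ particles has, independently and with probability at least $\eta$, a descendant in generation $n$ located at most at $D+ba_{n-k}\le(b+1)a_n$. If $\ell$ is large, we get
\[
\limsup_{n\to\infty}\P\big(\Z(n)((-\infty,(b+1)a_n])\ge\eta\ell/2\big)\ge\eta/4,
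\]
which contradicts \eqref{tight}. With $B=b\sup a_n$, we now know that $\P(M_n\le B)\ge\eta$ for $n\ge n_0$, and that the negative parts of $M_n$ are tight.

\emph{There are no negative displacements.} Suppose that $\P(M_1<0)>0$. Fix $R>0$ and let $\tau=\inf\{j:M_j\le-R\}$. There is a $k$ such that $\varepsilon=\P(M_k\le-R-B)>0$, and then $\P(\tau<\infty\mid\calF_n)\ge\varepsilon$ on $\{M_n\le B\}$. By L\'evy's zero-one law, $\tau$ is a.s.\ finite on the event that $M_n\le B$ infinitely often, so $\P(\tau<\infty)\ge\eta$. The branching property at time $\tau$ gives
\[
\liminf_{n\to\infty}\P(M_n\le B-R)\ge\eta^2 .
\]
As $R$ is arbitrary, this contradicts tightness. Hence $\Z(1)\in\calM$ a.s., the sequence $(M_n)$ is non-decreasing, and the event $A=\{\sup M_n\le B\}$ has probability at least $\eta$.

\emph{The sequence $(a_n)$ tends to $0$.} Choose $D$ with $\P(\Z(1)([0,D])\ge2)>0$, and put $B'=2B+D$. Call a particle persistent if it has a descendant in $[0,B']$ in every later generation. Such a particle lies in $[0,B']$ and has finitely many children there, so one of its children is persistent. The number $\nu_n$ of persistent particles in generation $n$ is thus non-decreasing in $n$. On $\{M_n\le B\}$, the conditional probability given $\calF_n$ that a left-most particle of generation $n$ has two persistent children is at least $\eta^2\,\P(\Z(1)([0,D])\ge2)$, and when this happens $\nu_{n+1}>\nu_n$. For each $j$, L\'evy's zero-one law now shows that, a.s.\ on $A$, we have $\nu_{n+1}>\nu_n$ for some $n\ge j$. So $\Z(n)([0,B'])\ge\nu_n\to\infty$ a.s.\ on $A$. In view of \eqref{tight}, no subsequence of $(a_n)$ is bounded away from $0$.

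\emph{There is exactly one atom at $0$.} For fixed $k$ and large $n$, we have $\P(M_k\le ba_n)\ge\P(M_n\le ba_n)\ge\eta$. Letting $n\to\infty$ gives $\P(M_k=0)\ge\eta$. The Galton--Watson process $\Z(k)(\{0\})$ therefore survives with positive probability. It is tight by \eqref{tight}, so its offspring number equals $1$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (ii). By Lemmas \ref{Lrv} and \ref{Lconv}, the rescaled walk converges in law to $\S^\Lambda$ on $\calD(\Mbar)$. By Corollary \ref{Cexpl}(i), the limit belongs to the subspace $\calD(\calM)$, as do the rescaled walks. The convergence thus holds on that subspace, which proves (iii).

Assertion (iii) implies (i), because a branching-stable process is a.s.\ continuous at time $1$, contains its ancestor, and has a non-zero birth measure.

Assume (i). Lemma \ref{Lred} gives \eqref{H0} and $a_n\to0$; in particular $\W\in\calM$ a.s. By considering only the children of the ancestor, we see that $\Z(n)([0,ba_n])$ dominates a binomial variable with parameters $n$ and $F_1(ba_n)$. So \eqref{tight} implies that $\Lambda_n(K_b)=nF_1(ba_n)$ is bounded for each $b$, and $(\Lambda_n)$ is vaguely relatively compact. If $\Lambda$ is a limit point, then $\S^\Lambda(1)$ has the law of $\W$ by Lemma \ref{Lconv}. By Lemma \ref{Luniq}, there is only one limit point, and it is carried by $\calM$. It is not zero, since $\W$ is not a.s.\ equal to $\delta_0$. Lemma \ref{Lrv} now yields \eqref{H1}, \eqref{H2} and the convergence of $nF_1(a_n)$. Finally $\S^\Lambda(1)\in\calM$ a.s., so \eqref{H3} holds by Corollary \ref{Cexpl}(i).
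\end{proof}

Theorem \ref{T1} removes the integrability assumption from the classification in Section 2 of \cite{BCM}.

\begin{corollary}
Let $\Z$ be as in Theorem \ref{T1}. There exist positive numbers $a_n$ such that $\Z(n)$ has the law of $a_n\Z(1)$ for all $n\ge1$ if and only if $\Z(1)$ has the law of $\S^\Lambda(1)$, for a self-similar birth measure $\Lambda$ with index $\alpha>0$ that satisfies \eqref{H3}.
\end{corollary}

\begin{proof}
If such numbers exist, Theorem \ref{T1} applies with $\W=\Z(1)$. The index is not $0$, because $\W$ has a single atom at the origin by \eqref{H0}. Conversely, for $\Lambda$ as in the statement, $(\S^\Lambda(n))_{n\ge0}$ is a branching random walk in $\calM$ by Corollary \ref{Cexpl}(i) and the lack of memory of Poisson measures. By scaling, $\S^\Lambda(n)$ has the law of $n^{-1/\alpha}\S^\Lambda(1)$.
\end{proof}

It remains to treat the weighted spaces.

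\begin{proof}[Proof of Theorem \ref{T2}]
Given $n$ and $r,s>0$, write $\bxi=a_n^{-1}\Z^*(1)$ and
\[
w_j(x)=-\log\E\Big(\exp\big(-s\e^{-rx}\crochet{a_n^{-1}\Z(j),\e^{-r\bullet}}\big)\Big),\qquad x\ge0 .
\]
Then $w_0(x)=s\e^{-rx}$, and the branching property gives
\begin{equation}\label{rec}
w_{j+1}(x)=w_j(x)-\log\E\big(\exp(-\crochet{\bxi,w_j(x+\bullet)})\big).
\end{equation}

\emph{(i) implies (iii).} Fix $r,T>0$ and $\varepsilon\in(0,1/4]$, and put $h=\varepsilon/(nT)$. Let $t_n=2a_n/r$ and $n'=n(t_n)$, in the notation of the proof of Lemma \ref{Lrv}. We have $t_n<a_{n'}$, whence $\psi_k(1/t_n)\le\psi_k(1/a_{n'})$. Moreover $n/n'\to(2/r)^\alpha$ by \eqref{nF} and \eqref{H1}. So \eqref{H4} provides $n_1\ge1/T$ and $u_1\in(0,1/4]$ such that $\psi_{1/u}(1/t_n)\le h\log(1/u)$ whenever $n\ge n_1$ and $0<u\le u_1$. For such $n$ and $u$, this reads
\[
\E\big(1\wedge u\crochet{\bxi,\e^{-r\bullet/2}}\big)\le u(u^{-h}-1),
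\]
and the right-hand side is at most $\sqrt u\le1/2$. We use $-\log(1-y)\le2y$ for $0\le y\le1/2$, and then $2y-1\le y^2$, to obtain
\begin{equation}\label{step}
u-\log\E\big(\exp(-u\crochet{\bxi,\e^{-r\bullet/2}})\big)\le u(2u^{-h}-1)\le u^{1-2h}.
\end{equation}

Let $s\le u_1^2$ and $\rho_j=(1-2h)^j$, and note that $\rho_j\ge1-2\varepsilon\ge1/2$ for $j\le nT$. We claim that
\[
w_j(x)\le(s\e^{-rx})^{\rho_j}\qquad\text{for all }x\ge0\text{ and }j\le nT .
\]
This is true for $j=0$. Suppose that it holds for some $j\le nT$, and set $u=(s\e^{-rx})^{\rho_j}\le u_1$. Then $w_j(x+y)\le u\,\e^{-ry/2}$ for all $y\ge0$, so \eqref{rec} and \eqref{step} give $w_{j+1}(x)\le u^{1-2h}$, as required. Taking $x=0$, $j=\lfloor nT\rfloor$ and $s=1/y$, we deduce that
\begin{equation}\label{tail}
\P(Y_n(T,r)\ge y)\le2y^{2\varepsilon-1}\qquad\text{for }n\ge n_1\text{ and }y\ge u_1^{-2}.
\end{equation}

By Lemma \ref{Lconv}, $a_n^{-1}\Z(\lfloor nT\rfloor)$ converges in law to $\S(T)$ on $\Mbar$, where the map $\x\mapsto\sum_j\e^{-rx_j}$ is lower semicontinuous. Thus \eqref{tail} implies that $\S(T)\in\Mr$ a.s., for all $r$ and $T$. In particular, \eqref{H3} holds by Corollary \ref{Cexpl}(i), and Theorem \ref{T1} gives convergence on $\calD([0,T],\calM)$.

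For $b>0$, let $f_b$ be continuous with $\mathbf 1_{[0,b]}\le f_b\le\mathbf 1_{[0,b+1]}$. The map $\x\mapsto f_b(x)\e^{-rx}\x(\dd x)$ is continuous from $\calM$ to the space of finite measures, so the images of our processes by this map converge in law. Removing the factor $f_b$ changes the image of the rescaled walk by at most $\e^{-rb/2}Y_n(T,r/2)$ in L\'evy--Prokhorov distance, uniformly on $[0,T]$. For $\S$, the corresponding bound is $\e^{-rb/2}\crochet{\S(T),\e^{-r\bullet/2}}$. By \eqref{tail} with $r/2$ in place of $r$, these errors tend to $0$ in probability as $b\to\infty$, uniformly over large $n$. The usual approximation theorem for weak convergence \cite[Theorem 3.2]{Bill} then yields convergence on $\calD([0,T],\Mr)$. In particular $Y_n(T,r)$ converges in law to $\crochet{\S(T),\e^{-r\bullet}}$. For $\gamma<1$, the moments converge too, since \eqref{tail} with $2\varepsilon<1-\gamma$ gives uniform integrability.

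\emph{(iii) implies (ii).} This is immediate.

\emph{(ii) implies (i).} We may assume that $\gamma\le1$. Take $r=1$ and fix $T$. There are $C$ and $n_1$ such that $\E(Y_n(T,1)^\gamma)\le C$ for $n\ge n_1$. Let $k\ge2C\vee1$ and $s=k^{-2/\gamma}$. Then
\[
1-\E(\e^{-sY_n(T,1)})\le Cs^\gamma\le\frac1{2k},
\]
so $w_j(0)\le1/k$ for all $j\le nT$, because $w_j(0)$ is non-decreasing in $j$. On the other hand, Jensen's inequality gives $w_j(y)\ge\e^{-y}w_j(0)$. Using \eqref{rec} and the bound $1-\e^{-a}\ge(1\wedge a)/2$, we find for $j\le nT$ that
\begin{align*}
w_{j+1}(0)&\ge w_j(0)+\tfrac12\E\big(1\wedge w_j(0)\crochet{\bxi,\e^{-\bullet}}\big)\\
&\ge w_j(0)\,\frac{1+\e^{\psi_k(1/a_n)}}2\ \ge\ w_j(0)\,\e^{\psi_k(1/a_n)/2}.
\end{align*}
Since $w_0(0)=s$ and $w_{\lfloor nT\rfloor}(0)\le1$, we conclude that
\[
\lfloor nT\rfloor\,\psi_k(1/a_n)\le2\log(1/s)=(4/\gamma)\log k .
\]
The upper limit of the ratio in \eqref{H4} is therefore at most $4/(\gamma T)$. As $T$ is arbitrary, (i) follows.
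\end{proof}

\appendix
\section{Appendix: The spaces used in the text}

\begin{itemize}
\item $\calP$ consists of the counting measures on $\R$ that are finite on each $(-\infty,b]$, with termwise convergence of the ranked atoms.
\item $\calM$ consists of the elements of $\calP$ carried by $\R_+$. Its topology is the vague one.
\item $\Mbar$ is the compact space of all non-decreasing sequences in $[0,\infty]$. It contains $\calM$ as a subspace.
\item $K_b$ is the compact set $\{\x\in\Mbar:x_1\le b\}$. Birth measures are the measures on $\Mbar\setminus\{\varnothing\}$ that are finite on each $K_b$.
\item $\Mr$ consists of the $\x\in\calM$ for which $\e^{-rx}\x(\dd x)$ is a finite measure, with weak convergence of these finite measures.
\end{itemize}

\end{document}
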